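\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}

\title[Random Subtree Transfer Operations]{Distances Along a Random Sequence of\\ Subtree Transfer Operations in Binary Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a uniformly random binary tree with $n$ leaves and apply about $2tn$ random rooted subtree prune and regraft moves. We show that the $TBR$, $SPR$ and $rSPR$ distances between the first and last trees are all close to $(1-s(t))n$, where $s=(\sqrt{1+F^2}-F)^2$ and $F(t)$ is the exponential generating function of the Fibonacci numbers. The error is $O(n^{2/3}\log^2 n)$ at all times, so the distance saturates after $(n\log n)/(3\varphi)$ moves, where $\varphi$ is the golden ratio. For fixed $t$, every maximum agreement forest coincides with the forest cut out by the actual moves, apart from polylogarithmically many leaves. Hence, on such pairs, these three NP-hard distances can be found to within a polylogarithmic additive error in nearly linear time, and the $TBR$ and $rSPR$ distances can be found exactly in quasi-polynomial time.
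\end{abstract}

\maketitle

\section{Introduction}

In phylogenetics, the number of subtree prune and regraft moves needed to turn one tree into another is used to estimate how many recombination or transfer events separate them \cite{hein}. Ding, Gr\"unewald and Humphries \cite{ding} showed that for trees with $n$ leaves its largest value is $n-\Theta(\sqrt n)$. Atkins and McDiarmid \cite{am} showed that for two independent uniform trees its mean is $n-\Theta(n^{2/3})$, for each of the three standard operations.

The trees compared in applications are not independent, since one arises from the other by a sequence of events. It is then natural to ask how the distance depends on the number of events, whether an optimal solution finds the events which really happened, and whether it can be computed. We answer these questions for the random walk on trees in equilibrium.

The first question is classical for permutations. Eriksen and Hultman \cite{eriksen} and Berestycki and Durrett \cite{bd} found the distance after a linear number of random transpositions, and that work is the model for our Theorem~\ref{thm:curve}. For trees, Evans and Winter \cite{ew} constructed a continuum prune and regraft process, and Whidden and Matsen \cite{wm} studied the curvature of the discrete walk. Pairs of trees related by random moves also serve as benchmarks \cite{goloboff}. We know of no earlier formula for their distance.

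All three distances are NP-hard to compute \cite{allen,bordewich,hickey}. The fixed-parameter algorithms, for example \cite{wbz,shi}, take time exponential in the distance, which for us is linear in $n$. Approximation algorithms such as \cite{olver} guarantee only a constant factor.

Below we recall the trees, operations and forests, using the conventions of \cite{am}. We then define the walk and state the results. Throughout, $n$ is large, and $c,C$ denote positive absolute constants which may change from line to line. An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$.

\subsection{Binary Trees}

Let $X=\{0\}\cup[n]$. Let $\B(X)$ be the set of trees in which every vertex has degree $1$ or $3$, and those of degree $1$ are labelled bijectively by $X$. We draw the vertex $0$, the \emph{root}, at the top, and reserve the word \emph{leaf} for labels in $[n]$. There are $n-1$ \emph{tree vertices}, of degree $3$.

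For $L\subseteq X$, the \emph{span} $A|L$ is the smallest subtree of $A$ containing $L$. Suppressing its vertices of degree $2$ gives $A/L$. For an edge $e$, we write $v_e$ for its lower end and $X_e$ for the set of leaves below it.

\subsection{Subtree Transfer Operations}

A $TBR$ move deletes an edge, suppresses vertices of degree $2$, and joins the two pieces by a new edge. It is an $SPR$ move if one of the pieces is attached at the same place as before, and an $rSPR$ move if this holds for the piece without the root. The least number of $\chi$ moves from $A$ to $B$ is $d_\chi(A,B)$. Thus
\[ d_{TBR}\le d_{SPR}\le d_{rSPR}. \]

\begin{defn}
An \emph{unrooted agreement forest} of $A$ and $B$ is a partition of $X$ whose parts have vertex-disjoint spans in each tree, such that $A/L$ and $B/L$ are isomorphic as labelled trees for each part $L$. It is a \emph{rooted agreement forest} if the same is true of $A/(L\cup\{0\})$ and $B/(L\cup\{0\})$. A \emph{maximum} agreement forest of either kind is one with the fewest parts.
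\end{defn}

We use the following result of Allen and Steel \cite{allen} and of Bordewich and Semple \cite{bordewich}. Both halves are also proved in \cite{am}.

\begin{lem}[Agreement Forest Lemma]\label{lem:af}
A maximum unrooted agreement forest has $d_{TBR}+1$ parts. A maximum rooted agreement forest has $d_{rSPR}+1$ parts.
\end{lem}

The \emph{saving} of a partition $\F$ of $[n]$ is $\sigma(\F)=n-|\F|$. By a \emph{forest} we mean the partition of $[n]$ obtained by deleting the label $0$ from an unrooted agreement forest. Its \emph{common forest} is the disjoint union of the trees $A/L$ over its parts $L$. Each edge of the common forest corresponds to a path in $A$ and to a path in $B$. If $\sigma^*$ is the largest saving of a forest, then Lemma~\ref{lem:af} gives
\begin{equation}\label{eq:saving}
n-d_{TBR}\le \sigma^*+1 .
\end{equation}

\subsection{The Random Walk}

\begin{defn}
Let $T_0$ be uniform in $\B(X)$. Each of the $2n-2$ edges not incident with the root \emph{rings} at rate $1$. When $e$ rings, the subtree below it is pruned. It is then regrafted onto an edge chosen uniformly from the
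\[ N_e=2(n-|X_e|)-1 \]
edges of the remaining tree, possibly where it came from. The tree at time $t$ is $T_t$.
\end{defn}

The number of moves by time $t$ is Poisson with mean $(2n-2)t$. A move and its inverse prune the same set of leaves and have the same rate. So the walk is stationary and reversible, and this remains true when each move is marked with the set that it prunes.

\begin{defn}
For leaves $x,y$, write $x\sim y$ if no set pruned by time $t$ contains exactly one of them. The \emph{history} $\Pi_t$ is the partition of $[n]$ into the classes of $\sim$, and $S_t=\sigma(\Pi_t)$.
\end{defn}

Reversing time on $[0,t]$ exchanges $T_0$ and $T_t$ and leaves $\Pi_t$ unchanged.

\subsection{Main Theorems}

Let $\varphi=(1+\sqrt5)/2$, and put
\[
F(t)=\frac{e^{\varphi t}-e^{-t/\varphi}}{\sqrt5},\qquad
s(t)=\Big(\sqrt{1+F(t)^2}-F(t)\Big)^2 .
\]
Thus $F''=F'+F$, with $F(0)=0$ and $F'(0)=1$.

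\begin{thm}\label{thm:curve}
For every $t\ge0$ and each $\chi\in\{TBR,SPR,rSPR\}$,
\[ \E\,\big|\,d_\chi(T_0,T_t)-(1-s(t))\,n\,\big|\le Cn^{2/3}\log^2 n . \]
\end{thm}

The upper bound on the distance comes from Lemmas~\ref{lem:history} and~\ref{lem:count}, and the lower bound from Lemmas~\ref{lem:count} and~\ref{lem:lower}. A move changes the distance by at most $1$. So the theorem also holds after exactly $k\le n^{4/3}$ moves, with $t=k/(2n-2)$. Some limiting values are as follows.
\[
\begin{array}{c|c|c|c|c|c}
\text{moves}/n & 0.1 & 0.5 & 1 & 2 & 3\\ \hline
\text{distance}/n & 0.097 & 0.432 & 0.718 & 0.945 & 0.990
\end{array}
\]

As $t\to\infty$ we have $s(t)\sim\frac54e^{-2\varphi t}$, so $ns(t)$ falls to order $n^{2/3}$ at
\[ t_*=\frac{\log n}{6\varphi}. \]
From then on, $n-d_\chi$ is at most a factor $O(\log^2 n)$ larger in mean than it is for independent trees. Before then, the distance determines the time.

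\begin{cor}\label{cor:estimate}
Fix $\varepsilon>0$ and suppose that $0\le t\le(1-\varepsilon)t_*$. Let $d=d_\chi(T_0,T_t)$, and define $\hat t$ by
\[ F(\hat t\,)=\frac{d}{2\sqrt{n(n-d)}} . \]
Then $\hat t-t\to0$ in probability.
\end{cor}

For a linear number of moves we can say much more.

\begin{thm}\label{thm:recover}
Fix $t>0$. The following statements hold whp.
\begin{enumerate}
\item For each $\chi$, we have $|\Pi_t|-\log^{12}n\le d_\chi(T_0,T_t)\le|\Pi_t|$.
\item In every maximum agreement forest of $T_0$ and $T_t$, rooted or unrooted, all but at most $\log^{12}n$ classes of $\Pi_t$ occur as parts.
\item There is an algorithm which, given only $T_0$ and $T_t$, finds all three distances to within $\log^{12}n$ in time $n\log^{O(1)}n$. Another finds $d_{TBR}$ and $d_{rSPR}$ exactly in time $\exp(\log^{O(1)}n)$.
\end{enumerate}
\end{thm}

This is proved in Section~\ref{sec:recover}. We have not tried to optimise the powers of $\log n$. The proofs use the fact that $T_0$ is uniform, and they do not determine the constant in the term $\Theta(n^{2/3})$ for independent trees.

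\section{Properties of a Random Tree}

This section collects the facts about uniform trees that we need. Let $G$ be the Galton--Watson tree in which each vertex has $0$ or $2$ children with equal probability. Let $c_j=\frac1j\binom{2j-2}{j-1}$ be the number of plane binary trees with $j$ leaves. Then $G$ has $j$ leaves with probability $p_j=2^{1-2j}c_j=\Theta(j^{-3/2})$.

\begin{lem}\label{lem:fringe}
Let $T$ be uniform in $\B(X)$, and let $m_j$ be the expected number of edges $e$ with $|X_e|=j$. Then
\[
m_j=2np_j\big(1+O(j/n)\big)\quad(j\le n/2),\qquad
m_j=O\big((n-j+1)^{-1/2}\big)\quad(j>n/2).
\]
Let $\psi$ be a function from tree shapes to $[0,1]$, and let $\psi_e$ be its value on the subtree rooted at $v_e$. Then
\[
\E\sum_e\psi_e=2n\,\E\psi(G)+O(\sqrt n)
\qquad\text{and}\qquad
\E\sum_e\psi_e\le Cn^{5/2}\,\E\psi(G).
\]
\end{lem}

\begin{proof}
The shape of $T$ is that of a uniform plane tree. A plane tree with a marked edge above $j$ leaves splits bijectively into a plane tree with $j$ leaves and a plane tree with $n-j+1$ leaves, one of them marked. Hence
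\[ m_j=(n-j+1)c_{n-j+1}c_j/c_n, \]
and for given $j$ both pieces are uniform. Stirling's formula gives the estimates for $m_j$. The last two claims follow by summing over $j$, since $\sum_{j\le n}jp_j=O(\sqrt n)$ and $m_j/p_j\le Cn^{5/2}$.
\end{proof}

A \emph{rung} of a downward path is a pair of consecutive vertices, neither being the last, whose children off the path are both leaves.

\begin{lem}\label{lem:typical}
For a suitable constant $C$, a uniform tree has the following properties with probability at least $1-n^{-20}$.
\begin{enumerate}
\item[(a)] Every ball of radius $r\ge1$ has at most $Cr^2\log n$ vertices.
\item[(b)] The subtree below each edge $e$ has height at most $C\sqrt{|X_e|\log n}$. If $e$ is not the root edge, then its depth is at most $C\sqrt{N_e\log n}$.
\item[(c)] Every downward path with $h\ge C\log n$ edges has at least $h/20$ disjoint rungs.
\end{enumerate}
\end{lem}

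\begin{proof}
(a) Fix $R\ge2$ and $\theta=1/(18R^2)$. Let $1+y_i$ be the expectation of $e^{\theta Z}$, where $Z$ counts the vertices in generations $0,\dots,i$ of $G$. Then $y_{-1}=0$ and
\[ 1+y_{i+1}=e^\theta(1+y_i+y_i^2/2). \]
While $y_i\le1/R$, each step adds at most $2/(3R^2)$, so $y_R\le1/R$. Apart from the root, a ball of radius $r$ lies in the first $2r$ generations below a single vertex. Now use Markov's inequality and the last bound in Lemma~\ref{lem:fringe}.

(b) A uniform binary tree with $j$ leaves has height at least $h$ with probability at most $Ce^{-ch^2/j}$ \cite{adj}. Apply this to the two uniform pieces in the proof of Lemma~\ref{lem:fringe}.

(c) Record which of the $h$ children off the path are leaves. For each of the $2^h$ possible records, the expected number of such paths from the top of $G$ is $2^{-h}$. By a Chernoff bound, the expected number with fewer than $h/20$ disjoint rungs is at most $Ce^{-ch}$. Use Lemma~\ref{lem:fringe} again.
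\end{proof}

We call a tree with these properties \emph{typical}.

\begin{lem}\label{lem:cut}
Let $L\ge4$. A uniform tree can be divided into components of diameter at most $L$ by deleting a set of edges of expected size at most $Cn\sqrt{\log n}/L^2$.
\end{lem}

\begin{proof}
Let $h=\lfloor L/2\rfloor$. Repeatedly choose a vertex whose remaining subtree has height exactly $h$, and delete the edge above it. Each piece removed contains at least $h/2$ vertices with height at least $h/2$ in the original tree. In a typical tree such a vertex has at least $ch^2/\log n$ leaves below it. By Lemma~\ref{lem:fringe}, the expected number of vertices with this many leaves below them is at most $Cn\sqrt{\log n}/h$.
\end{proof}

\section{Upper Bound for the Distance}

Here we show that the history is an agreement forest, and we find its size. The first lemma is the argument behind one half of Lemma~\ref{lem:af}.

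\begin{lem}\label{lem:history}
The partition $\Pi_t\cup\{\{0\}\}$ is a rooted agreement forest of $T_0$ and $T_t$. Hence $d_{rSPR}(T_0,T_t)\le n-S_t$.
\end{lem}

\begin{proof}
We use induction on the number of moves. Pruning at $e$ splits at most one class $L$, namely one whose span contains $e$. The two trees agree on $L$, so an edge of $T_0|L$ also separates $L\cap X_e$ from $L\setminus X_e$. The new classes therefore have disjoint spans in both trees. Each lies on one side of $e$, so the move preserves its rooted shape and keeps the spans disjoint.
\end{proof}

A \emph{joint} of $T_0$ or $T_t$ is the lowest common ancestor of two distinct equivalent leaves. By Lemma~\ref{lem:history}, each of the two trees has exactly $S_t$ joints.

To count joints, we give the tree vertices permanent names and name each edge by its upper end. A tree vertex $w$ has two \emph{slots}, $(w,1)$ and $(w,2)$, and the root has one. Each slot holds the vertex at the lower end of its edge. When $(w,i)$ rings, the content of $(w,3-i)$ passes to the slot which held $w$. Then $w$ is put into a \emph{target} slot of the remaining tree, and the former content of the target passes to $(w,3-i)$.

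\begin{defn}
Initially each slot other than the root slot has its own colour. When $(w,i)$ rings, its colour, if it has one, is declared \emph{cut}. Then $(w,i)$ becomes uncoloured, and $(w,3-i)$ takes the colour of the target, or no colour if the target has none. An edge of $T_0$ is \emph{cut} if its colour is cut by time $t$.
\end{defn}

\begin{lem}\label{lem:colour}
We have $x\sim y$ if and only if no edge on the path from $x$ to $y$ in $T_0$ is cut.
\end{lem}

\begin{proof}
Let $U$ be the set of colours on this path. We claim that, until $x$ and $y$ are separated, the current path between them consists exactly of the slots with colours in $U$.

Suppose that this holds just before $(w,i)$ rings. If $(w,i)$ is on the path, then the move separates $x$ from $y$ and cuts a colour in $U$. Otherwise it does neither. In that case the pruning removes $(w,3-i)$ from the path, if it was there, and keeps all the other slots of the path. The regrafting adds $(w,3-i)$ to the path exactly when the target is on the path. This agrees with the rule for colours.
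\end{proof}

So $|\Pi_t|$ is the number of components containing a leaf after the cut edges of $T_0$ are deleted. The colours depend on the tree only because some targets are illegal, and we now remove this dependence.

Give each ring a \emph{proposed} target, uniform among all $2n-1$ slots. If the proposal is illegal, draw the actual target afresh. The \emph{free process} applies the rule for colours to the proposed targets, where a target belonging to $w$ itself counts as uncoloured. It is independent of $T_0$. Define $\tilde S_t$ from its cut edges in the same way as $S_t$.

\begin{lem}\label{lem:free}
We have $\E|S_t-\tilde S_t|\le Ct\sqrt n$ and $\operatorname{Var}\tilde S_t\le C(1+t)n$.
\end{lem}

\begin{proof}
Suppose we change the target of one ring. One slot then has colour $\alpha$ in one run and $\beta$ in the other, where either may mean no colour. Colours are only copied, so every later discrepancy is also between $\alpha$ and $\beta$. Hence at most two edges change their status, and the saving changes by at most $2$. In the same way, adding one ring changes the saving by at most $3$.

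A proposal for the edge $e$ is illegal with probability $2|X_e|/(2n-1)$. By stationarity and Lemma~\ref{lem:fringe}, the expected number of illegal proposals is $O(t\sqrt n)$. This proves the first bound.

For the second, generate $T_0$ by R\'emy's algorithm \cite{remy}, as follows. Put leaf $1$ in the root slot. For $2\le j\le n$, put the tree vertex $w_j$ in its own slot $(w_j,1)$, and leaf $j$ in $(w_j,2)$. Then, for $j=2,\dots,n$ in turn, exchange the content of $(w_j,1)$ with that of a uniform slot among those of the root and $w_2,\dots,w_{j-1}$.

Changing one of these independent choices multiplies the final assignment by a $3$-cycle, so it changes $\tilde S_t$ by at most $3$. The rings and proposals form an independent Poisson process with mean size $(2n-2)t$. The Efron--Stein inequality and the Poisson Poincar\'e inequality \cite[Theorem~18.7]{lp} give the variance bound.
\end{proof}

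\begin{lem}\label{lem:local}
Let $U$ be a set of $r$ tree vertices. In the free process, the statuses of their $2r$ colours have a joint law within total variation distance $Cr^2/n$ of the following one. Different vertices are independent. At each vertex, a given colour is uncut with probability $u$ and both are uncut with probability $b$, where
\[ u=1-F(t)/F'(t),\qquad b=1/F'(t)^2 . \]
\end{lem}

\begin{proof}
Call a vertex \emph{active} if one of its slots has one of these $2r$ colours, and let $Y$ be the number of active vertices. We compare the free process with the following branching process. Each slot of an active vertex rings at rate $1$, which cuts its colour, if any, and makes the vertex inactive. Each slot with one of the $2r$ colours creates, at rate $1$, a new active vertex with one slot of that colour and one uncoloured slot.

In the free process, inactive vertices hit a given slot at rate $2(n-1-Y)/(2n-1)$. A ring of an active vertex hits one of the coloured slots with probability at most $2Y/(2n-1)$. The two processes can therefore be coupled so that they separate at rate at most $CY^2/n$.

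In the branching process, every vertex other than the initial ones gives birth at rate $1$ and dies at rate $2$. So $\int_0^\infty\E Y^2\le Cr^2$, which gives the bound on the total variation distance.

The families of different initial vertices are independent. Conditioning on the first event in a family gives
\[
u'=-u+(1-u)+(u^2-u),\qquad b'=-2b+2(bu-b),\qquad u(0)=b(0)=1 .
\]
The stated functions solve these equations, because $F''=F'+F$.
\end{proof}

\begin{lem}\label{lem:count}
For every $t\ge0$, we have $\E|S_t-ns(t)|\le C(1+t)\sqrt n$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:free}, it is enough to show that $\E\tilde S_t=ns(t)+O(\sqrt n)$. Now $\tilde S_t$ counts the tree vertices from which uncut downward paths reach leaves through both slots.

First put the independent law of Lemma~\ref{lem:local} on $G$. Let $a$ be the probability that the top vertex is a leaf or is joined to one by uncut edges. Then
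\[ a=\tfrac12+\tfrac12(2ua-ba^2). \]
With $\alpha=a/F'$, this reads $\alpha^2+2F\alpha=1$. So the top vertex is counted with probability $\frac12ba^2=\frac12\alpha^2=\frac12s(t)$.

Let $h=\lceil2\log_2n\rceil$. The event that a vertex is counted lies between two events which depend only on the next $h$ generations. The smaller requires each of the two paths to reach a leaf within $h$ generations. The larger also accepts a path which reaches generation $h$.

In $G$, the probabilities of these two events differ by $O(2^{-h})$. Indeed, whenever the uncut cluster enters a new generation, its first vertex there is a leaf with conditional probability $1/2$.

In a typical tree, each of the two events involves $r=O(\log^3n)$ vertices. By Lemma~\ref{lem:local}, passing to the independent law changes the sum of their probabilities over all vertices by $O(\log^6n)$. Lemma~\ref{lem:fringe} now gives $\E\tilde S_t=2n\cdot\frac12s(t)+O(\sqrt n)$.
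\end{proof}

Lemmas~\ref{lem:history} and~\ref{lem:count} give the upper bound on the distance in Theorem~\ref{thm:curve} for $t\le\log n$. Later times are dealt with at the end of the next section.

\section{Lower Bound for the Distance}

A forest can improve on the history only by joining leaves which have been separated. The main step in this section is Lemma~\ref{lem:false}, which shows that such leaves are rarely close in both trees.

Fix distinct leaves $x,y$. Put $k(T)=\dist_T(x,y)-2$ and $f_z=z^k$. Write the generator of the walk as $\mathcal A+J$, where
\[ Jf(T)=\sum_{e\text{ on the path from $x$ to $y$}}\ \frac1{N_e}\sum_{T'}f(T') \]
and $T'$ runs over the results of regrafting the subtree below $e$. Both $\mathcal A$ and $J$ are symmetric matrices. The semigroup $K_t=e^{t\mathcal A}$ satisfies
\[ K_tf(T)=\E\big[f(T_t)\,\mathbf 1_{x\sim y}\,\big|\,T_0=T\big]. \]
Inner products and norms below refer to the uniform probability measure on $\B(X)$.

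\begin{lem}\label{lem:survive}
Let $\frac12\le z\le1$ and $z_t=\frac12+(z-\frac12)e^{-2t}$. Then $K_tf_z\le e^{-2t}f_{z_t}$.
\end{lem}

\begin{proof}
The leaves are separated at rate $k+2$. A move which does not separate them can decrease $k$ only if it prunes one of the $k$ subtrees hanging from the path, and then $k$ decreases by at most $1$. Hence
\[ \mathcal Af_z\le\big(k(z^{-1}-1)-(k+2)\big)f_z . \]
Since $z_t'=1-2z_t$, the function $g_t=e^{-2t}f_{z_t}$ satisfies $\partial_tg_t\ge\mathcal Ag_t$. The result follows because $K_t$ preserves non-negativity.
\end{proof}

\begin{lem}\label{lem:jump}
Let $z,z'\in[\frac12,1)$, and put $\lambda=1/(1-z)$ and $\lambda'=1/(1-z')$. Then
\[
\|Jf_z\|^2\le\frac{C\lambda^6\log^3n}{n^2}
\qquad\text{and}\qquad
\langle f_{z'},Jf_z\rangle\le\frac{C\lambda^3\lambda'^2\log^3n}{n^2}.
\]
\end{lem}

\begin{proof}
Since $Jf_z\le2n$, trees which are not typical contribute a negligible amount. In a typical tree, Lemma~\ref{lem:typical}(a) shows that every vertex $w$ satisfies
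\[ 4\sum_vz^{\dist(w,v)}\le V:=C\lambda^2\log n . \]
Define $V'$ in the same way from $z'$.

Suppose that $x\in X_e$ and $y\notin X_e$, and regraft onto the edge whose lower end is $v$. Measuring distances in the tree before the move, the new value of $k$ is at least $\dist(x,v_e)$, and also at least $\dist(x,v_e)+\dist(v,y)-2$. Therefore $Jf_z\le g(x,y)+g(y,x)$, where
\[
g(x,y)=\sum_{e:\ x\in X_e,\ y\notin X_e}z^{\dist(x,v_e)}\theta_e,
\qquad \theta_e=\min\{1,V/N_e\}.
\]
The labels are exchangeable, so we may sum over $x,y$ and divide by $n(n-1)$ at the end.

Call $e$ \emph{heavy} if $|X_e|>n/2$, and \emph{light} otherwise. A light edge has $\theta_e\le V/(n-1)$. By Lemma~\ref{lem:fringe}, the expected number of heavy edges with $N_e=2j-1$ is $O(j^{-1/2})$. Hence
\begin{equation}\label{eq:heavy}
\E\sum_{e\text{ heavy}}\theta_e\le CV^{1/2},
\qquad
\E\sum_{e\text{ heavy}}N_e\theta_e^2\le CV^{3/2}.
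\end{equation}

For fixed $x$, the weights $z^{\dist(x,v_e)}$ of the edges above $x$ sum to at most $\lambda$. By the Cauchy--Schwarz inequality,
\[ g(x,y)^2\le\lambda\sum_{e:\ x\in X_e,\ y\notin X_e}z^{\dist(x,v_e)}\theta_e^2 . \]
After summing over $x$ and $y$, the light edges contribute at most $C\lambda^2V^2$. A heavy edge contributes at most $\lambda VN_e\theta_e^2$, since there are at most $N_e$ choices for $y$. With \eqref{eq:heavy}, the expected total is at most $C\lambda^6\log^3n$.

Now consider $\sum_{x,y}z'^{\,\dist(x,y)-2}g(x,y)$. The light edges contribute at most $(\lambda V/(n-1))\cdot nV'$. A heavy edge contributes at most $VV'\theta_e$, because $\dist(x,y)\ge\dist(v_e,y)$. With \eqref{eq:heavy}, the expected total is at most $C\lambda^3\lambda'^2\log^3n$.
\end{proof}

\begin{defn}
A \emph{false pair at scale $L$} is a pair of leaves $x\not\sim y$ which are at distance at most $L$ in both $T_0$ and $T_t$. The number of such pairs is $\Phi_L$.
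\end{defn}

\begin{lem}\label{lem:false}
For all $t\ge0$ and $L\ge2$, we have $\E\Phi_L\le CL^4\log^3n$.
\end{lem}

\begin{proof}
Take $z=1-1/L$ and $f=f_z$. Then $f\ge1/4$ whenever $x$ and $y$ are within distance $L$. Let $P_t$ be the semigroup of the walk. Splitting the trajectory at the first and last moves which separate $x$ from $y$, we obtain
\begin{align*}
\E\big[f(T_0)f(T_t)\mathbf 1_{x\not\sim y}\big]
={}&\int_0^t\langle K_{t-\tau}f,JK_\tau f\rangle\,d\tau\\
&+\iint_{\tau+\tau'\le t}\langle JK_\tau f,\,P_{t-\tau-\tau'}JK_{\tau'}f\rangle\,d\tau\,d\tau'.
\end{align*}
The first term covers the case of exactly one such move.

Put $\lambda_\tau=1/(1-z_\tau)$. Then $\lambda_\tau\le\min\{L,\,C(1+1/\tau)\}$, so
\[ \int_0^\infty e^{-2\tau}\lambda_\tau^3\,d\tau\le CL^2 . \]
By Lemmas~\ref{lem:survive} and~\ref{lem:jump}, the first term is at most $CL^4n^{-2}\log^3n$. As $P_t$ is a contraction, the second term is at most
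\[ \Big(\int_0^\infty\|JK_\tau f\|\,d\tau\Big)^2\le CL^4n^{-2}\log^3n . \]
Now sum over all pairs of leaves.
\end{proof}

To finish, we use the edge-deletion argument by which Atkins and McDiarmid \cite{am} treated independent trees.

\begin{lem}\label{lem:lower}
For every $t\ge0$, we have $\E[\sigma^*-S_t]\le Cn^{2/3}\log^2n$.
\end{lem}

\begin{proof}
Let $L=n^{1/6}\log^{-1/4}n$. Use Lemma~\ref{lem:cut} to divide both $T_0$ and $T_t$ into components of diameter at most $L$, and let $D$ be the total number of edges deleted.

Take a forest $\F$ with saving $\sigma^*$. Each deleted edge lies on the path of at most one edge of the common forest. Removing those edges from the common forest creates at most $D$ new parts. Two leaves which remain in one part are within distance $L$ in both trees.

Next split each part according to $\Pi_t$. This creates at most $\Phi_L$ further parts. The resulting partition refines $\Pi_t$, so its saving is at most $S_t$. Hence
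\[ \sigma^*\le S_t+D+\Phi_L , \]
and Lemmas~\ref{lem:cut} and~\ref{lem:false} complete the proof.
\end{proof}

By Lemma~\ref{lem:history} and \eqref{eq:saving},
\[ S_t\le n-d_\chi(T_0,T_t)\le\sigma^*+1 . \]
Lemmas~\ref{lem:count} and~\ref{lem:lower} therefore give Theorem~\ref{thm:curve} for $t\le\log n$. For larger $t$, note that $S_t$ and $s(t)$ are non-increasing and that $ns(\log n)=O(1)$. So $\E S_t+ns(t)\le C\sqrt n\log n$, and the theorem follows from Lemma~\ref{lem:lower} in this case too.

For Corollary~\ref{cor:estimate}, observe that $F=(1-s)/(2\sqrt s)$, so $s(\hat t\,)=1-d/n$. In the stated range $ns(t)\ge cn^{(2+\varepsilon)/3}$, and hence $s(\hat t\,)/s(t)\to1$ in probability. Finally $F'\ge\max\{1,F\}$, so
\[ |(\log s)'|=2F'/\sqrt{1+F^2}\ge\sqrt2 . \]

\section{Recovering the History}\label{sec:recover}

We now prove Theorem~\ref{thm:recover}, with $t>0$ fixed. The reason that the error becomes so small is that a long path blocks many joints.

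\begin{lem}\label{lem:dense}
There is a constant $C_t\ge1$ such that, with $L_0=C_t\log n$, the following hold whp in both $T_0$ and $T_t$.
\begin{enumerate}
\item[(a)] Equivalent leaves are within distance $L_0$.
\item[(b)] Every path with more than $L_0$ edges has at least $8\log_2n$ joints in its interior, not counting its highest vertex.
\end{enumerate}
\end{lem}

\begin{proof}
By time reversal, we need only consider $T_0$. Lemma~\ref{lem:survive} with $z=1$ gives
\[ \P(x\sim y\mid T_0)\le\Big(\frac{1+e^{-2t}}2\Big)^{\dist_{T_0}(x,y)-2}, \]
and (a) follows by a union bound.

For (b), stationarity shows that whp every tree visited up to time $t$ is typical. We stop the walk if this fails. By Lemma~\ref{lem:typical}(c), each path in question contains at least $L_0/50$ disjoint rungs which avoid its ends and its highest vertex.

Say that a move \emph{touches} a rung if one of the four slots of its two vertices rings or is the target. If a rung is never touched, then its four colours are uncut, and so its upper vertex is a joint.

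Consider any set of $y\ge\log n$ rungs. Their slots ring at total rate $4y$, and light edges choose these slots as targets at rate at most $Cy$. The heavy edges lie on a single downward path, and by Lemma~\ref{lem:typical}(b) the one at depth $i$ has $N_e\ge ci^2/\log n$. So heavy edges choose these slots at rate at most
\[ \sum_{i\ge1}\min\Big\{1,\frac{Cy\log n}{i^2}\Big\}\le C\sqrt{y\log n}\le Cy . \]
Thus the set is touched at rate at most $C_1y$, for an absolute constant $C_1$. Each move touches at most two of the rungs.

Suppose that $2y$ rungs are so far untouched. During the next interval of length $1/(16C_1)$, the number of moves touching them is dominated by a Poisson variable with mean $y/8$. So at least $y$ of them remain untouched, except with probability $e^{-cy}$.

Repeat this $\lceil16C_1t\rceil$ times. If $C_t$ is large enough, then at least $8\log_2n$ rungs are untouched at time $t$, except with probability $n^{-3}$. There are $O(n^2)$ paths, so (b) follows.
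\end{proof}

Put $\Phi=\Phi_L$, where $L=(2\log_2n+1)L_0$. By Lemma~\ref{lem:false} and Markov's inequality,
\begin{equation}\label{eq:Phi}
\Phi\le\log^{11.5}n\quad\text{whp}.
\end{equation}

\begin{lem}\label{lem:rigid}
Suppose that the conclusions of Lemma~\ref{lem:dense} hold. Then every forest $\F$ has $\sigma(\F)\le S_t+\Phi$. If $\sigma(\F)\ge S_t-1$, then all but at most $6\Phi+4$ classes of $\Pi_t$ are parts of $\F$.
\end{lem}

\begin{proof}
Call an edge of the common forest \emph{long} if its path in $T_0$ or in $T_t$ has more than $L_0$ edges. Let $q$ be the number of long edges.

Root each tree of the common forest at one of its leaves. From any other vertex $w$, move repeatedly to the child with fewer leaves below it, breaking ties in a fixed way. This reaches a leaf $\rho(w)$ in at most $\log_2n$ steps. For a root $x$, put $\rho(x)=x$. The sets $\rho^{-1}(x)$ are disjoint paths, each with at most $\log_2n+1$ edges leaving it.

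Call an edge $ww'$ \emph{mixed} if $\rho(w)\not\sim\rho(w')$, and let $M$ be the number of mixed edges. Different mixed edges give different pairs $\{\rho(w),\rho(w')\}$. The path joining such a pair in the common forest has at most $2\log_2n+1$ edges. If none of them is long, then the pair is a false pair at scale $L$. Each long edge lies on at most $\log_2n+1$ of these paths. Hence
\begin{equation}\label{eq:mixed}
M\le\Phi+2q\log_2n .
\end{equation}

Delete the mixed edges. Every component contains a leaf, so we obtain a partition $\mathcal P$ of $[n]$ which refines both $\F$ and $\Pi_t$, and
\[ \sigma(\F)=\sigma(\mathcal P)+M . \]

Let $T$ be one of the two trees in which at least $q/2$ edges of the common forest have paths longer than $L_0$. A part of $\mathcal P$ with $j$ leaves has $j-1$ lowest common ancestors of pairs in $T$. These are joints, and different parts give different joints.

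Such a vertex can lie in the interior of the path of an edge of the common forest only if it is the highest vertex of that path. The interiors of these paths are disjoint. So, by Lemma~\ref{lem:dense}(b), at least $4q\log_2n$ joints of $T$ do not arise in this way, and
\[ \sigma(\mathcal P)\le S_t-4q\log_2n . \]
Together with \eqref{eq:mixed}, this gives
\[ \sigma(\F)\le S_t+\Phi-2q\log_2n , \]
which proves the first claim.

Now suppose that $\sigma(\F)\ge S_t-1$. Then $2q\log_2n\le\Phi+1$, so $M\le2\Phi+1$. The partition $\mathcal P$ has $S_t-\sigma(\mathcal P)\le M+1$ more parts than $\Pi_t$, so it splits at most $M+1$ classes. At most $2M$ of its parts meet a mixed edge. Every other class is a part of $\F$, and $3M+1\le6\Phi+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recover}]
We may assume \eqref{eq:Phi}, the conclusions of Lemma~\ref{lem:dense}, and that both trees are typical.

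Part (1) follows from Lemma~\ref{lem:history}, inequality \eqref{eq:saving} and the first claim of Lemma~\ref{lem:rigid}.

By Lemma~\ref{lem:history}, a maximum agreement forest of either kind has at most $n-S_t+1$ parts. Deleting the label $0$ gives a forest with saving at least $S_t-1$, and alters only one part. So part (2) follows from the second claim of Lemma~\ref{lem:rigid}.

For part (3), let $\Gamma$ be the graph on $[n]$ in which two leaves are adjacent if they are within distance $\log^2n$ in both trees. By Lemma~\ref{lem:typical}(a), breadth-first searches construct $\Gamma$ in time $n\log^{O(1)}n$. Each class of $\Pi_t$ is a clique of $\Gamma$, and at most $\Phi$ edges of $\Gamma$ join different classes. The number of components of $\Gamma$ therefore lies between $|\Pi_t|-\Phi$ and $|\Pi_t|$. Each distance lies between $|\Pi_t|-\Phi-1$ and $|\Pi_t|$, so this number is the required estimate.

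Finally, fix a maximum agreement forest of either kind. All but $O(\Phi+1)$ classes are both parts of this forest and components of $\Gamma$. By Lemmas~\ref{lem:dense}(a) and~\ref{lem:typical}(a), each class has $O(\log^3n)$ leaves. So there is a set $Z\subseteq X$, of size at most $\log^{15}n$, outside which the parts of the forest are components of $\Gamma$.

Try every set $Z$ of at most this size and every partition of it, completing the partition with the components of $\Gamma$ which avoid $Z$. Keep the smallest result which is an agreement forest of the required kind. This takes time $\exp(O(\log^{16}n))$, and by Lemma~\ref{lem:af} it gives $d_{TBR}$ or $d_{rSPR}$ exactly.
\end{proof}

The graph $\Gamma$ remains informative after the distance has saturated. The proof of Lemma~\ref{lem:dense}(a) is uniform in $t\ge1$, and Lemma~\ref{lem:false} holds at all times. So, by Lemma~\ref{lem:count}, whp $\Gamma$ has $n-(1+o(1))ns(t)$ components whenever $1\le t\le(\frac32-\varepsilon)t_*$. Counting these components therefore estimates the time consistently over a range half as long again as that in Corollary~\ref{cor:estimate}.

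\end{document}
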